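\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\PITL}{\mathit{PITL}}
\newcommand{\PDC}{\mathit{PDC}}
\newcommand{\PCTL}{\mathit{PCTL}}
\newcommand{\LTL}{\mathit{LTL}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Probabilistic Interval Temporal Logic and $\PCTL^*$:\\
Satisfiability and Synthesis Are Decidable\\ up to Any Tolerance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
With countably additive probabilities, satisfiability is undecidable for
$\PCTL$, and hence for propositional probabilistic interval temporal
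logic ($\PITL$). We prove that it becomes decidable once any positive
tolerance is allowed in the probability thresholds. Given a formula of
$\PCTL^*$ or of discrete-time propositional $\PITL$, and $\eps>0$, our
algorithm either establishes that the formula has no model, or builds a
model in which every threshold is missed by at most $\eps$. Nesting is
unrestricted, and the operators ``almost surely'' and ``with positive
probability'' keep their exact meaning. If the second of them is absent,
the model is finite and its size has a computable bound. The same holds
for the synthesis of randomised controllers for Markov decision
processes, and for the $\lceil P\rceil$-subset of real-time probabilistic
duration calculus over continuous-time Markov chains.
\end{abstract}

\section*{Introduction}

The {\em probabilistic duration calculus} ($\PDC$) is a language for
dependability requirements on systems which behave randomly. It was
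defined for discrete time in \cite{LRSZ92} and for real time in
\cite{DZ99}. Guelev \cite{Gue07} rebuilt it on top of a {\em
probabilistic interval temporal logic} ($\PITL$) with infinite intervals.
There a term $p(\varphi)$ denotes the probability of $\varphi$ given the
behaviour so far, and such terms can be nested. He proved a completeness
theorem for abstract, finitely additive probabilities and a relative
completeness theorem for real time. He named countable additivity as a
limit on the scope of these results.

The purpose of such a calculus is to tell whether a requirement with
ordinary probabilities can be met, or follows from other requirements.
Unrestricted durations make this undecidable even without probability
\cite{ZHS93}, so an effective method has to keep to the decidable subsets
of the duration calculus. However, adding $p(.)$ to the discrete-time
subset already yields a logic which contains $\PCTL$ \cite{HJ94}. The
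satisfiability problem for $\PCTL$ was open for three decades, until
Chodil and Ku\v{c}era proved it undecidable, over both arbitrary and
finite models \cite{ChK24}. They also showed that validity is not
recursively axiomatisable \cite{ChK25}. The synthesis of
history-dependent strategies for Markov decision processes from $\PCTL$
requirements is undecidable too \cite{BBFK06}.

The known positive results restrict either the formulas or the models.
Satisfiability and synthesis are decidable when the only thresholds are
$0$ and $1$ \cite{LS82,HS86,BFKK08,BFK08}. Satisfiability is decidable
for step-bounded formulas \cite{CK16} and for some patterns of nesting of
``eventually'' and ``always'' \cite{KR18}. One can also search among
models of a prescribed size \cite{BFS12} or among memoryless strategies
\cite{KS08}, but an unsuccessful search says nothing about larger models.

In this paper we show that the undecidability is due solely to the demand
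that thresholds strictly between $0$ and $1$ be met exactly. Let
$\varphi^\eps$ be $\varphi$ with each such threshold weakened by $\eps$.
Our main result, Theorem~\ref{main}, is an algorithm which always gives
one of two correct answers:
\begin{quote}
$\varphi$ has no model, \quad or \quad here is a model of $\varphi^\eps$.
\end{quote}
It applies to all of propositional $\PITL$ and all of $\PCTL^*$
\cite{ASB95}, and the model can be required to implement a given Markov
decision process. The negative answer excludes infinite models as well as
finite ones. The qualitative operators are not weakened, so the algorithm
is exact on qualitative formulas. If $\varphi$ does not use ``with
positive probability'', then a model of $\varphi$, however irregular, can
be replaced by a finite model of $\varphi^\eps$ of computably bounded
size. To our knowledge these results are new even for $\PCTL$.

Rounding the probabilities in a model does not prove this. The fate of a
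requirement can stay open for arbitrarily many steps, and rounding errors
accumulate meanwhile. We cut a model into finite trees, called {\em
epochs}, so that a requirement is almost certainly settled by the end of
the epoch after the one in which it arises. The epochs so obtained have
no effective bound on their depth. The central step is
Lemma~\ref{short}, which provides such a bound. It uses linear
programming duality to pay for accumulated errors with the slack in the
thresholds.

Several ingredients come from earlier work. Decision up to a tolerance
follows \cite{GAC12} and, for the non-probabilistic duration calculus,
\cite{FH05}. Iterations of convex sets of achievable probabilities are
used for multi-objective stochastic games in \cite{CFKSW13,ACKWW20}. Our
{\em forecasts} adapt the limit-deterministic automata of \cite{CY95} and
the merging of runs from \cite{McN66}. Summable transition probabilities
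are a standard device for qualitative formulas \cite{HS86,BFKK08}.

\subsubsection*{Structure of the paper}

Section~\ref{prelim} defines the logics and the weakening
$\varphi^\eps$. Section~\ref{systems} translates formulas into systems of
requirements on a parity automaton. Section~\ref{trees} proves the lemma
on the depth of trees. Section~\ref{finite} uses it to build finite
models, and Section~\ref{positive} adds requirements of positive
probability. The main theorem is in Section~\ref{theorem} and its
real-time form is in Section~\ref{realtime}. We close with remarks on
what the results leave open.

\section{Preliminaries}\label{prelim}

\subsection{Markov chains and decision processes}

A {\em chain} is a labelled Markov chain with countably many states and
transition probabilities $P(s,t)$. A {\em path} is a non-empty finite or
infinite sequence of states $\pi=s_0s_1\ldots$ with $P(s_i,s_{i+1})>0$.
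Its length $|\pi|$ is the number of its transitions. The infinite paths
from a state carry the usual countably additive probability measure.

A {\em Markov decision process} ${\bf D}$ has finitely many states. Each
has a valuation of the state variables and a finite non-empty set of {\em
actions}, which are rational probability distributions on the states. A
chain {\em implements} ${\bf D}$ if each of its states $s$ lies {\em
over} some state $d$ of ${\bf D}$, has the valuation of $d$, and the
image of $P(s,.)$ in ${\bf D}$ is a convex combination of the actions of
$d$. Implementations are the closed systems formed by ${\bf D}$ and a
controller with countable memory, which may randomise both its actions
and its memory updates.

The {\em free} process has all valuations as states and all point
distributions as actions. Every chain labelled by valuations implements
it, so satisfiability is a special case of synthesis.

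\subsection{Propositional $\PITL$}

\subsubsection{Language}

Let $S$ range over boolean combinations of state variables, $k$ over
natural numbers and $r$ over rationals in $(0,1]$. Formulas are given by
\[\textstyle\varphi::=\int S\geq k\mid\neg\varphi\mid\varphi\vee\varphi\mid
(\varphi;\varphi)\mid p(\varphi)\geq r.\]

\subsubsection{Models and satisfaction}

The intervals of a chain are its paths. For $\pi=s_0s_1\ldots$ we put:
\begin{itemize}
\item $\pi\models\int S\geq k$ iff $S$ holds at $s_i$ for at least $k$
indices $i<|\pi|$;
\item $\pi\models(\varphi;\psi)$ iff $s_0\ldots s_i\models\varphi$ and
$s_is_{i+1}\ldots\models\psi$ for some finite $i\leq|\pi|$;
\item if $|\pi|=n<\infty$, then $\pi\models p(\varphi)\geq r$ iff a random
path $s_nt_1t_2\ldots$ from $s_n$ satisfies
$s_0\ldots s_nt_1t_2\ldots\models\varphi$ with probability at least $r$;
\item if $|\pi|=\infty$, then $\pi\models p(\varphi)\geq r$ iff
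$\pi\models\varphi$.
\end{itemize}
This is the semantics of \cite{Gue07} for discrete time and countably
additive conditional probabilities. The events involved are measurable by
the proof of Lemma~\ref{translation}.

A state satisfies $\varphi$ if the path of length $0$ at that state does.
A formula is {\em satisfiable in ${\bf D}$ at $d$} if it holds on a path
which starts over $d$ in some implementation of ${\bf D}$. It is {\em
valid} if it holds on all paths of all chains.

\subsubsection{Abbreviations and $\PCTL^*$}

The other boolean connectives, $\top$ and the length constraints $\ell=k$
and $\ell\geq k$ are defined as usual. For $0\leq r<1$ we write
$p(\varphi)>r$ for $\neg(p(\neg\varphi)\geq 1-r)$.

Formulas of $\PCTL^*$ are boolean combinations of state variables and
formulas $p(\psi)\geq r$, where $\psi$ is an $\LTL$ formula whose atoms
are again $\PCTL^*$ formulas. They are evaluated at states. In $\PCTL$,
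$\psi$ has the form ${\sf X}\chi$ or $\chi\,{\sf U}\,\chi'$. These forms
are expressed in $\PITL$ by
\[(\ell=1;\ell=0\wedge\chi;\top)\quad\mbox{and}\quad
(\neg(\top;\ell=0\wedge\neg\chi;\ell\geq1);\ell=0\wedge\chi';\top).\]

\subsection{Tolerance}

In either logic, negations can be pushed down to the atoms by using
$p(.)>r$ and the duals of the other connectives. All connectives of the
resulting {\em normal form} are monotone.

\begin{defi}
Let $\varphi$ be in normal form. Let $\eps\in(0,1]$ be a rational which
is smaller than every threshold $r\in(0,1)$ of $\varphi$. The formula
$\varphi^\eps$ is obtained by replacing every such $r$ by $r-\eps$. The
operators $p(.)\geq1$ and $p(.)>0$ are kept. We call $\varphi$ {\em
positivity-free} if it has no occurrence of $p(.)>0$.
\end{defi}

By monotonicity, $\varphi$ implies $\varphi^\eps$, and $\varphi^\eps$ gets
weaker as $\eps$ grows. So the upper bound on $\eps$ is no restriction.

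\subsection{Standard facts}

We use the following without further reference; for the first two see
\cite{McN66,BK08}.

Every $\omega$-regular language is effectively recognised by a
deterministic parity automaton. We write $q\cdot w$ for the state reached
from $q$ on the word $w$, and $\pr(q)$ for the priority of $q$. A run
accepts if the greatest priority which it sees infinitely often is even.

In a finite Markov decision process the maximal probability of reaching a
set is attained by a deterministic memoryless policy. The same therefore
holds for the expected value of a reward in $[0,1]$ which is paid on
stopping.

By L\'evy's zero-one law, the conditional probability of an event given
the first $n$ states of a path tends almost surely to the indicator of
that event. A non-negative martingale which starts at $x$ reaches the
level $y$ with probability at most $x/y$.

\section{Requirement systems}\label{systems}

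\subsection{Definition}

Vectors are compared coordinatewise, and subtracting a number from a
vector means subtracting it from each coordinate.

\begin{defi}
A {\em requirement system} ${\bf R}$ consists of a finite alphabet
$\Sigma$, a deterministic parity automaton over $\Sigma$ with set of
states $Q$ and no initial state, and, for every $a\in\Sigma$:
\begin{itemize}
\item a finite set of rational distributions on $\Sigma$, the {\em moves}
of $a$;
\item a rational vector $r_a\in[0,1]^Q$ and sets $A_a,B_a\subseteq Q$.
\end{itemize}
Consider a chain in which every state $s$ has a letter $a_s\in\Sigma$.
The {\em future} of $s$ is the word $a_{s_1}a_{s_2}\ldots$ of a random
path $ss_1s_2\ldots$. Let $v_s(q)$ be the probability that the future of
$s$ is accepted from $q$. The chain is an {\em $\eps$-model} of ${\bf R}$
if every state $s$, with $a=a_s$, satisfies:
\begin{itemize}
\item[(R1)] the distribution of the next letter is a convex combination
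of moves of $a$;
\item[(R2)] $v_s\geq r_a-\eps$;
\item[(R3)] $v_s(q)=1$ for $q\in A_a$;
\item[(R4)] $v_s(q)>0$ for $q\in B_a$.
\end{itemize}
A {\em model} is a $0$-model.
\end{defi}

In every labelled chain
\begin{equation}\label{harm}
v_s(q)=\sum_tP(s,t)\,v_t(q\cdot a_t).
\end{equation}

A {\em bundle} at $s$ is a move $\mu$ of $a_s$ together with one successor
of $s$ with letter $b$ for each $b$ in the support of $\mu$. This
successor is called a {\em member} and has probability $\mu(b)$ within
the bundle. Condition (R1) holds iff $P(s,.)$ is a countable convex
combination of bundles. Indeed, one can draw $\mu$ according to the
coefficients from (R1), and then draw the members independently from
$P(s,.)$ conditioned on their letters. For the free process a bundle will
be a single successor.

We call ${\bf R}$ {\em closed} if $A_a\cdot b\subseteq A_b$ whenever $b$
is in the support of a move of $a$. Any system can be made closed as
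follows. Take as letters the pairs $(a,A)$ with
$A_a\subseteq A\subseteq Q$. They inherit $r_a$, $B_a$ and the transitions
of the automaton from $a$, and $A_{(a,A)}=A$. The moves of $(a,A)$ arise
from those of $a$ by choosing, for each $b$ in the support, a letter
$(b,A')$ with $A\cdot b\subseteq A'$. An $\eps$-model of the new system
projects to one of the old system. By (\ref{harm}), a model of the old
system becomes a model of the new one if we attach $\{q:v_s(q)=1\}$ to
each $s$.

\subsection{A translation of formulas into requirement systems}

\begin{lem}\label{translation}
Given ${\bf D}$ and $\varphi$, one can construct a closed system
${\bf R}$, each of whose letters determines a state of ${\bf D}$, and
automata for a set $L$ of finite and infinite words over these letters,
such that:
\begin{enumerate}
\item Every implementation of ${\bf D}$ can be labelled as a model of
${\bf R}$ so that a path satisfies $\varphi$ iff its word is in $L$.
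\item Every $\eps/2$-model of ${\bf R}$ implements ${\bf D}$, and each of
its paths whose word is in $L$ satisfies $\varphi^\eps$.
\end{enumerate}
If $\varphi$ is positivity-free, then all the $B_a$ are empty. For
$\PCTL^*$, where only paths of length $0$ are considered, the construction
takes elementary time.
\end{lem}

\begin{proof}
Let $\varphi$ be a $\PITL$ formula in normal form. A letter consists of a
state of ${\bf D}$ and a set of {\em claims}. By induction on subformulas
$\psi$ we define the claims and a language $L_\psi$, which depends only on
the states of ${\bf D}$ and the claims for subformulas of $\psi$.

For atoms, their negations, the boolean connectives, chop and its dual,
$L_\psi$ is defined by applying the semantic clause to words instead of
paths. Let $\chi$ be $p(\psi)\bowtie r$, where $\bowtie$ is $\geq$ or
$>$. Take a deterministic parity automaton with initial state $q_\psi$ for
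the infinite words of $L_\psi$. Introduce a claim $(\chi,q)$ for each of
its states $q$. A finite word $w$ belongs to $L_\chi$ iff its last letter
contains $(\chi,q_\psi\cdot w)$. An infinite word belongs to $L_\chi$ iff
it belongs to $L_\psi$. The finite words of each of these languages form
a regular set and the infinite ones an $\omega$-regular set, effectively.
We put $L=L_\varphi$.

The automaton of ${\bf R}$ is the disjoint union of the automata just
chosen. A claim $(\chi,q)$ in $a$ puts $q$ into $A_a$ if $\chi$ has the
bound $\geq1$, and into $B_a$ if it has the bound $>0$. The number
$r_a(q)$ is the greatest threshold in $(0,1)$ of the claims about $q$ in
$a$, or $0$ if there is none. The moves of a letter over $d$ arise from
the actions of $d$ by choosing a letter over each state in the support.

For (1), work upwards through the subformulas and give $s$ the claim
$(\chi,q)$ iff $v_s(q)\bowtie r$. Suppose that $L_\psi$ describes $\psi$
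exactly. For a finite path with word $w$ and last state $s$, the
probability in the clause for $\chi$ is then $v_s(q_\psi\cdot w)$. So
$L_\chi$ describes $\chi$ exactly. The other induction steps are
immediate, and the labelled chain is a model.

For (2), we show by induction that paths with words in $L_\psi$ satisfy
$\psi^\eps$. The connectives are monotone, so only $\chi$ on a finite path
needs attention. With $w$ and $s$ as above, the probability of
$\psi^\eps$ is at least $v_s(q_\psi\cdot w)$ by the induction hypothesis.
If $w\in L_\chi$, then (R2)--(R4) make this number large enough for
$\chi^\eps$.

For $\PCTL^*$ the claims are simply the subformulas
$\chi=(p(\psi)\bowtie r)$. The automaton for the $\LTL$ formula $\psi$
reads them as atoms. If $a$ contains $\chi$, then the requirement is
placed on $q_\psi\cdot a$. The set $L$ consists of the letters which make
$\varphi$ true as a boolean combination. The same two inductions apply,
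and the automata have doubly exponential size.

Finally, in both cases we make ${\bf R}$ closed.
\end{proof}

\section{Bounding the depth of trees}\label{trees}

This section is independent of the logic. A {\em frame} consists of
finite sets $T$ of {\em types} and $I$ of {\em coordinates}, a rational
$\rho\in(0,1]$, and, for each $\tau\in T$:
\begin{itemize}
\item a finite set of {\em moves}, which are distributions on $T$ whose
non-zero probabilities are at least $\rho$;
\item a map $\sigma_\tau:I\to I$ and a vector $r_\tau\in[0,1]^I$;
\item a finite non-empty set $Z_\tau\subseteq[0,1]^I$.
\end{itemize}

A {\em tree} over the frame has bounded depth. Each node $s$ has a type
$\tau_s$ and a {\em value} $x_s\in[0,1]^I$. At a leaf,
$x_s\in Z_{\tau_s}$. An inner node has a probability distribution on
countably many {\em bundles}. A bundle is a move of $\tau_s$ together with
one child of each type in its support. Drawing a bundle and then a member
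of it gives each child $c$ a probability $p_c$, and
\[x_s=\sum_cp_c\,(x_c\circ\sigma_{\tau_c}).\]
The tree is {\em $\gamma$-correct} if $x_s\geq r_{\tau_s}-\gamma$ at all
inner nodes.

\begin{lem}\label{short}
From $|T|$, $|I|$, $\rho$ and a rational $\gamma\in(0,1]$ one can compute,
in elementary time, a number $n$ with the following property. For every
$0$-correct tree with an inner root $s_0$ there is a $\gamma$-correct tree
of depth at most $n$, with at most $|I|+1$ bundles at each node, whose
root is inner, has type $\tau_{s_0}$, and has value at least
$x_{s_0}-\gamma$.
\end{lem}

\begin{proof}
Put
\[M=|T|\,|I|^{|I|},\qquad M'=M\rho^{-M},\qquad K=\frac{6M'}{\gamma},\qquad
\eta=\frac{\gamma}{4M'K^M}.\]

{\em Achievable values.} Define polytopes in $[0,1]^I$ by
$P_0(\tau)=\conv\, Z_\tau$ and
\begin{align*}
C_j(\tau)&=\conv\Big\{\sum_{\tau'}\mu(\tau')\,(y_{\tau'}\circ\sigma_{\tau'}):
\mu\mbox{ is a move of }\tau,\ y_{\tau'}\in P_j(\tau')\Big\},\\
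P_{j+1}(\tau)&=\conv\big(Z_\tau\cup\{x\in C_j(\tau):x\geq r_\tau-\gamma\}\big).
\end{align*}
They increase with $j$. Call a tree {\em small} if it is $\gamma$-correct
and has at most $|I|+1$ bundles at each node. By induction on $j$, every
point of $P_j(\tau)$ is a convex combination of root values of small trees
of depth at most $j$ with root type $\tau$. Moreover, every
$x\in C_j(\tau)$ with $x\geq r_\tau-\gamma$ is the value of an inner root
of type $\tau$ of a small tree of depth at most $j+1$. The bound on the
number of bundles is Carath\'eodory's theorem.

Divide $[0,1]^I$ into at most $(1+1/\eta)^{|I|}$ boxes of side at most
$\eta$. The set of pairs (type, box) which are met by $P_j$ increases
with $j$. So it is the same for $P_k$ and $P_{k+1}$ for some
$k\leq|T|(1+1/\eta)^{|I|}$. We take $n=\lceil|T|(1+1/\eta)^{|I|}\rceil+1$.

A {\em weight} is a vector $\alpha\geq0$ indexed by $I$, and $|\alpha|$ is
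the sum of its coordinates. For $\sigma:I\to I$ let
$(\sigma\alpha)(i)=\sum_{\sigma(i')=i}\alpha(i')$. Then
$|\sigma\alpha|=|\alpha|$ and
$\alpha\cdot(x\circ\sigma)=(\sigma\alpha)\cdot x$. Let
\[h(\tau,\alpha)=\max\{\alpha\cdot x:x\in P_k(\tau)\}.\]
This function is non-negative and monotone in $\alpha$. By the choice of
$k$, all $x\in P_{k+1}(\tau)$ satisfy
$\alpha\cdot x\leq h(\tau,\alpha)+\eta|\alpha|$.

{\em Multipliers.} For all $\tau$ and $\alpha$ there is a weight
$\lambda=\lambda(\tau,\alpha)$ such that every move $\mu$ of $\tau$
satisfies
\begin{equation}\label{dual}
\sum_{\tau'}\mu(\tau')\,h(\tau',\sigma_{\tau'}(\alpha+\lambda))\leq
h(\tau,\alpha)+\eta|\alpha|+\lambda\cdot(r_\tau-\gamma).
\end{equation}
To see this, consider the linear program which maximises $\alpha\cdot x$
over $x\in C_k(\tau)$ subject to $x\geq r_\tau-\gamma$. If it is feasible,
then its optimum is at most $h(\tau,\alpha)+\eta|\alpha|$. By duality
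there is a $\lambda\geq0$ such that
\[(\alpha+\lambda)\cdot x-\lambda\cdot(r_\tau-\gamma)\leq
h(\tau,\alpha)+\eta|\alpha|\quad\mbox{for all }x\in C_k(\tau).\]
If it is infeasible, then some weight strictly separates $C_k(\tau)$ from
$\{x:x\geq r_\tau-\gamma\}$, and a large multiple of that weight gives the
same inequality. Maximising over the $y_{\tau'}$ yields (\ref{dual}).

{\em Bad nodes.} Call a node $s$ of the given tree {\em bad} if, for some
weight $\alpha$,
\[\alpha\cdot x_s-h(\tau_s,\alpha)>\tfrac{\gamma}{2}|\alpha|.\]
We claim that no node is bad. Otherwise, since the depth is bounded, there
is a bad node $s$ with no bad proper descendant. Fix a witness $\alpha$
with $|\alpha|=1$.

A {\em position} is a pair $(\tau,\beta)$ where $\beta=\sigma\alpha$ for
some map $\sigma:I\to I$. There are at most $M$ positions. Hence one of
the $M+1$ intervals $[\eta K^i,\eta K^{i+1})$, $0\leq i\leq M$, contains
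none of the numbers $|\lambda(\tau,\beta)|$. Write this interval as
$[\theta,K\theta)$. Then $\eta\leq\theta$ and $2M'\theta\leq\gamma/2$. A
position is {\em passive} if $|\lambda(\tau,\beta)|<\theta$. At all other
positions $|\lambda(\tau,\beta)|\geq K\theta$. At a passive position,
(\ref{dual}) and the monotonicity of $h$ give
\begin{equation}\label{passive}
\sum_{\tau'}\mu(\tau')\,h(\tau',\sigma_{\tau'}\beta)\leq h(\tau,\beta)+2\theta
\end{equation}
for every move $\mu$ of $\tau$.

Consider the following decision process on positions. One may stop
anywhere and receive $h$. At a passive position $(\tau,\beta)$ one may
instead choose a move $\mu$ of $\tau$ and go to
$(\tau',\sigma_{\tau'}\beta)$ with probability $\mu(\tau')$. Never
stopping pays $0$. Let $H$ be the optimal expected reward. Take an optimal
deterministic memoryless policy, and make it stop at those positions from
which it would never stop. It remains optimal. From any position it now
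stops after fewer than $M$ steps with probability at least $\rho^M$, so it
makes at most $M'$ steps on average. Together with (\ref{passive}) this
gives
\begin{equation}\label{H}
h\leq H\leq h+2M'\theta.
\end{equation}
Also, $H(\tau,\beta)\geq\sum_{\tau'}\mu(\tau')H(\tau',\sigma_{\tau'}\beta)$
for every passive position and every move.

Now descend from $s$, carrying the weight $\alpha$. Suppose that we are at
an inner node $u$ with weight $\beta$, and that $(\tau_u,\beta)$ is
passive. Then
\[\sum_cp_c\big[(\sigma_{\tau_c}\beta)\cdot x_c-H(\tau_c,\sigma_{\tau_c}\beta)\big]
\geq\beta\cdot x_u-H(\tau_u,\beta).\]
We pass to a child $c$ whose bracket is at least the right-hand side, and
carry the weight $\sigma_{\tau_c}\beta$. The descent ends at some $u$ and
$\beta$. By (\ref{H}),
\[\beta\cdot x_u-h(\tau_u,\beta)\geq\alpha\cdot x_s-H(\tau_s,\alpha)
>\tfrac\gamma2-2M'\theta\geq0.\]
Thus $x_u\notin P_k(\tau_u)$ and $u$ is not a leaf. So $(\tau_u,\beta)$ is
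not passive, and $\lambda=\lambda(\tau_u,\beta)$ satisfies
$\frac\gamma2|\lambda|\geq\frac\gamma2K\theta=3M'\theta$. Put
$\beta_c=\sigma_{\tau_c}(\beta+\lambda)$ for the children $c$ of $u$. Using
(\ref{dual}) and $x_u\geq r_{\tau_u}$ we obtain
\begin{align*}
\sum_cp_c\big[\beta_c\cdot x_c-h(\tau_c,\beta_c)\big]
&\geq(\beta+\lambda)\cdot x_u-h(\tau_u,\beta)-\eta-\lambda\cdot(r_{\tau_u}-\gamma)\\
&>\tfrac\gamma2-2M'\theta-\eta+\gamma|\lambda|
\ \geq\ \tfrac\gamma2(1+|\lambda|).
\end{align*}
Since $|\beta_c|=1+|\lambda|$, some child of $u$ is bad. This contradicts
the choice of $s$ and proves the claim.

{\em Conclusion.} By the claim and separation of convex sets, every child
$c$ of $s_0$ has some $y_c\in P_k(\tau_c)$ with $y_c\geq x_c-\gamma/2$.
The vector $y=\sum_cp_c(y_c\circ\sigma_{\tau_c})$ lies in
$C_k(\tau_{s_0})$ and satisfies
$y\geq x_{s_0}-\gamma/2\geq r_{\tau_{s_0}}-\gamma$. So it is the value of
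an inner root of a small tree of depth at most $k+1\leq n$.
\end{proof}

\section{Finite models}\label{finite}

Throughout this section ${\bf R}$ is a closed system in which all the
$B_a$ are empty, and $\rho$ is the least non-zero probability in its
moves. We fix a model of ${\bf R}$, a rational $\eps\in(0,1]$, and
$\gamma=\eps/9$.

\subsection{Forecasts}

A {\em forecast} is a partial map $\kappa$ from $Q$ to the priorities of
the automaton. For a letter $a$, the forecast $\kappa\cdot a$ has domain
$(\dom\kappa)\cdot a$ and sends $q\cdot a$ to $\kappa(q)$. It is undefined
if this prescription is ambiguous. An infinite word $w$ {\em fulfils} a
non-empty forecast $\kappa$ if:
\begin{itemize}
\item[(F1)] for each $q\in\dom\kappa$, the greatest priority in the run
from $q$ on $w$ is $\kappa(q)$, and it occurs infinitely often;
\item[(F2)] every run on a suffix of $w$ eventually coincides with one of
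the runs in (F1).
\end{itemize}

Every infinite word has a suffix which fulfils some forecast. Indeed,
eventual coincidence is an equivalence relation on the runs on its
suffixes, with at most $|Q|$ classes. Choose one run from each class. Go
to a time after which each of them has started and never exceeds its
greatest recurring priority. Map their states at that time to these
priorities.

Let $f(s,\kappa)$ be the probability that the future of $s$ does not
fulfil $\kappa$. We put $f(s,\kappa)=1$ for undefined $\kappa$, and
$f(s,\emptyset)=0$.

\begin{lem}\label{forecast}
\begin{enumerate}
\item Let $\kappa\neq\emptyset$ and $f(s,\kappa)<1$. Then
\[f(s,\kappa)=\sum_tP(s,t)\,f(t,\kappa\cdot a_t).\]
Every $q\in\dom\kappa$ satisfies $\pr(q)\leq\kappa(q)$. If $\kappa(q)$ is
odd, then $v_s(q)\leq f(s,\kappa)$, and so $q\notin A_{a_s}$.
\item On almost every path $s_0s_1\ldots$,
$\min_{\kappa\neq\emptyset}f(s_n,\kappa)$ tends to $0$.
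\end{enumerate}
\end{lem}

\begin{proof}
Some word fulfils $\kappa$, so $\pr(q)\leq\kappa(q)$ on $\dom\kappa$.
Given this, $aw$ fulfils $\kappa$ iff $\kappa\cdot a$ is defined and $w$
fulfils it. This proves the equation. If $\kappa(q)$ is odd, then every
word which fulfils $\kappa$ is rejected from $q$.

For (2), the countably many events ``the future of $s_m$ fulfils
$\kappa$'' cover all paths. On such an event, its conditional probability
at time $n\geq m$ is $1-f(s_n,\kappa\cdot a_{s_{m+1}}\ldots a_{s_n})$.
L\'evy's law completes the proof.
\end{proof}

\subsection{Epochs}

The {\em cell} of a pair $(s,\kappa)$ with $f(s,\kappa)<1$ is
$(a_s,\kappa,g)$, where $g$ is $v_s$ rounded down to multiples of $\gamma$.
A cell is {\em good} if it contains pairs with arbitrarily small values of
$f$. In particular, the cell of $(s,\emptyset)$ is always good. There are
finitely many cells, so there is a $\zeta\in(0,1)$ such that
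\begin{equation}\label{zeta}
f(s,\kappa)<\zeta\quad\mbox{implies that the cell of $(s,\kappa)$ is good.}
\end{equation}
We have no effective bound on $\zeta$, and will not need one.

We now define a frame. Its types are the pairs $(a,\kappa)$ which occur in
good cells. A move of $(a,\kappa)$ arises from a move of $a$ by choosing a
type $(b,\kappa')$ for each $b$ in the support. We require
$\kappa'=\kappa\cdot b$ if $\kappa\neq\emptyset$, and allow any $\kappa'$
otherwise.

Consider a run of the automaton along a sequence of types. It {\em hits}
at $(a,\kappa)$ if its state $q$ after reading $a$ satisfies
$\kappa(q)=\pr(q)$. The hit is {\em even} if this number is even.

The coordinates are $I=(Q\times\{0,1,2\})\cup\{*\}$. The map
$\sigma_{(a,\kappa)}$ fixes $*$ and sends $(q,i)$ to $(q\cdot a,i)$, with
two exceptions. It sends $(q,1)$ to $*$ if $q\cdot a$ gives an even hit at
$(a,\kappa)$, and it sends $(q,2)$ to $*$ if $q\cdot a$ gives any hit
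there.

For each good cell $(a,\kappa,g)$, the set $Z_{(a,\kappa)}$ contains the
vector which is $g(q)$ at $(q,0)$, is $1$ at $*$, and is $0$ elsewhere.
Thus every leaf names a good cell. The vector $r_{(a,\kappa)}$ is
$\max(0,r_a(q)-2\gamma)$ at $(q,0)$ and $0$ elsewhere.

The value $x$ of a node has the following meaning. Follow a random branch
from the node to a leaf, and run the automaton from $q$ on the letters
below the node. Then $x(q,0)$ is the expected value of the leaf's vector
$g$ at the final state of the run, $x(q,1)$ is the probability of an even
hit, and $x(q,2)$ is the probability of a hit.

\begin{lem}\label{epoch}
For every good cell $(a,\kappa,g)$ there is a $0$-correct tree whose root
is inner, has type $(a,\kappa)$, and has a value $x$ with
\[x(q,1)\geq g(q)-5\gamma\quad\mbox{and}\quad x(q,2)\geq1-4\gamma
\qquad\mbox{for all }q\in Q.\]
\end{lem}

\begin{proof}
Let $\xi=\gamma\rho\zeta$. Choose a pair $(s,\kappa)$ in the cell with
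$f(s,\kappa)<\gamma\xi$. Unfold the model from $s$, decomposing every
transition into bundles.

We attach forecasts to the nodes. If $\kappa\neq\emptyset$, let $m=0$ and
give $\kappa$ to the root. Otherwise use Lemma~\ref{forecast}(2) to choose
$m\geq1$ such that, with probability at least $1-\gamma$, the state at
depth $m$ has a non-empty forecast with $f<\gamma\xi$. The nodes at depth
less than $m$ get $\emptyset$. A node at depth $m$ gets such a forecast if
there is one. If there is none, it gets $\emptyset$ and becomes a leaf.
Below depth $m$, a child with letter $b$ of a node with forecast $\kappa'$
gets $\kappa'\cdot b$. We cut the tree at the first node of each branch
with $f\geq\xi$, and at a depth $n>m$ which is chosen below.

By Lemma~\ref{forecast}(1), $f$ is a martingale from depth $m$ on. We
observe it both after the choice of a bundle, as the mean of $f$ over the
bundle, and after the choice of a member.

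Call a bundle {\em spoilt} if one of its members has $f\geq\zeta$. Its
mean is then at least $\rho\zeta$. Spoilt bundles occur only at inner
nodes of depth at least $m$. Such a node has $f<\xi<\rho\zeta$, so it also
has a bundle which is not spoilt. Replace each spoilt bundle by a copy of
that one, with all its members made leaves. Now every node has $f<\zeta$
and, by (\ref{zeta}), lies in a good cell. Give each leaf the vector of its
cell. The result is a tree over the frame.

From any inner node, the probability of meeting a replaced bundle is at
most $\xi/(\rho\zeta)=\gamma$. Before the replacement, (\ref{harm}) shows
that the vector $v$ at the node is the expectation of $v$ at the leaves,
taken at the final state of the run. The replacement and the rounding each
lose at most $\gamma$. So an inner node for the state $t$ has value at
least $v_t(q)-2\gamma\geq r_{a_t}(q)-2\gamma$ at $(q,0)$, and the tree is
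$0$-correct.

It remains to choose $n$. In the uncut unfolding, each of the following
events has probability at most $\gamma$:
\begin{itemize}
\item the node at depth $m$ has the empty forecast;
\item it has a non-empty forecast, and the martingale later reaches $\xi$;
\item it has a non-empty forecast, which its future does not fulfil.
\end{itemize}
Outside these events, every run from the root eventually hits, by (F1) and
(F2). Call a branch {\em successful} if it reaches depth $n$ with the
martingale below $\xi$ throughout, and all $|Q|$ runs from the root have
hit by then. For large $n$, success has probability at least $1-4\gamma$.
Successful branches meet no spoilt bundle, so $x(q,2)\geq1-4\gamma$.

Suppose that the run from $q$ has no even hit on a successful branch which
ends at the state $t$. Then it has an odd hit, and the forecast at the
leaf is odd at its final state $q'$. By Lemma~\ref{forecast}(1),
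$v_t(q')<\xi\leq\gamma$. Iterating (\ref{harm}) $n$ times gives
$g(q)\leq v_s(q)\leq x(q,1)+\gamma+4\gamma$.
\end{proof}

\subsection{The finite model}

\begin{prop}\label{small}
Given a closed system ${\bf R}$ with all $B_a$ empty and a rational
$\eps\in(0,1]$, one can compute in elementary time a number $N$ such that
every letter which occurs in a model of ${\bf R}$ also occurs in an
$\eps$-model with at most $N$ states.
\end{prop}

\begin{proof}
Apply Lemma~\ref{short} to the trees from Lemma~\ref{epoch}. For each good
cell $(a,\kappa,g)$ we obtain a $\gamma$-correct tree, its {\em epoch},
whose root is inner and satisfies
\begin{equation}\label{root}
x(q,1)\geq g(q)-6\gamma,\qquad x(q,2)\geq1-5\gamma>0.
\end{equation}
Form a chain whose states are the inner nodes of all the epochs. Each leaf
is identified with the root of the epoch of the cell which it names; the
two have the same type. The numbers of types and cells, and the depth and
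branching of the epochs, have elementary bounds which depend only on
${\bf R}$ and $\eps$. This gives $N$. Every letter $a_s$ of the given
model occurs, since the cell of $(s,\emptyset)$ is good.

Condition (R1) holds because transitions are made by bundles. Let $v'$
denote the acceptance probabilities in the new chain. Start a run of the
automaton in any $q$ at any state of this chain. By (\ref{root}), it hits
during each complete epoch with conditional probability at least
$1-5\gamma$. So almost surely it hits infinitely often. From its first hit
on, it stays in the domains of the forecasts, and they assign it one
constant value. By Lemma~\ref{forecast}(1) its priorities never exceed
this value, and they equal it at each hit. Hence, almost surely, the run
accepts iff its hits are even.

If the run starts in $A_a$, then it stays in the sets $A_b$, because
${\bf R}$ is closed. By Lemma~\ref{forecast}(1) its hits are even. This
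proves (R3).

At the root of the epoch of $(a,\kappa,g)$, (\ref{root}) gives
$v'(q)\geq g(q)-6\gamma$. Now let $u$ be any inner node, with letter $a$.
Conditioning on the leaf at which the current epoch ends, we obtain
\[v'_u(q)\geq x_u(q,0)-6\gamma\geq r_a(q)-2\gamma-\gamma-6\gamma=r_a(q)-\eps.\]
This is (R2).
\end{proof}

Whether a given letter occurs in an $\eps$-model with at most $N$ states
is decidable in elementary time. One tries all labellings and all supports
of the transition matrix. The support determines which bottom components
of the product with the automaton accept, and from which states they are
reachable. The numbers $v_s(q)$ are then the unique solution of a linear
system whose coefficients are transition probabilities. So the question is
one about the first-order theory of the real field, and a solution can be
found in real algebraic numbers.

\section{Requirements of positive probability}\label{positive}

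Let ${\bf R}$ be any closed system and let $C\subseteq\Sigma$. A {\em
$C$-move} is a move whose support lies in $C$. A {\em $C$-path} is a
finite or infinite sequence of letters from $C$, each of which, apart from
the first, is in the support of a $C$-move of its predecessor.

\begin{prop}\label{elimination}
Given a closed system ${\bf R}$ and a rational $\eps\in(0,1]$, one can
compute in elementary time a set $C\subseteq\Sigma$ such that:
\begin{enumerate}
\item The word of every path in every model of ${\bf R}$ is a $C$-path.
\item If $C\neq\emptyset$, then ${\bf R}$ has an $\eps$-model in which
every $C$-path is the word of a path. This model is described by a finite
chain, which is computed too.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\eps'=\eps/4$. Let ${\bf R}_C$ be ${\bf R}$ restricted to the letters
in $C$ and the $C$-moves, with all the $B_a$ made empty.

The {\em test $(C,a)$} succeeds if $a$ occurs in an $\eps'$-model of
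${\bf R}_C$ within the bound of Proposition~\ref{small}. The {\em test
$(C,a,q)$} is the same test for a fresh copy of $a$, which no move leads
to, and whose threshold at $q$ is raised to at least $1/2$. If it
succeeds, then, after renaming the copy to $a$, it supplies a finite
$\eps'$-model of ${\bf R}_C$ with a state $s$ such that $a_s=a$ and
$v_s(q)>0$. It does succeed if some model of ${\bf R}_C$ has a state $s$
with $a_s=a$ and $v_s(q)\geq1/2$.

A {\em witness} for $a$ and $q\in B_a$ is a $C$-path $aa_1\ldots a_n$,
$n\geq1$, such that the test $(C,a_n,q\cdot a_1\ldots a_n)$ succeeds. Its
existence is a reachability question on $C\times Q$. Start with
$C=\Sigma$. As long as possible, remove a letter $a$ for which the test
$(C,a)$ fails or some $q\in B_a$ has no witness.

Consider a model of ${\bf R}$ whose letters are all in the current $C$. It
is a model of ${\bf R}_C$, and the words of its paths are $C$-paths. So
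its letters pass the test $(C,a)$. If $v_s(q)>0$, then L\'evy's law gives
a path $ss_1\ldots s_n$, $n\geq1$, with
$v_{s_n}(q\cdot a_{s_1}\ldots a_{s_n})\geq1/2$, and this provides a
witness. Thus no letter of the model is ever removed, which proves (1).

For (2), let $F$ be the disjoint union of the finite chains supplied by
the successful tests for the final $C$. Every letter of $C$ occurs in $F$.
Define a chain on $F\times\mathbb{N}$ whose second component counts the
steps. At $(s,i)$ it follows $F$ with probability $1-\eps'2^{-i-1}$.
Otherwise it {\em jumps}: it picks a $C$-move of $a_s$ uniformly, draws a
letter according to this move, and goes to a uniformly chosen state of $F$
with that letter. Condition (R1) holds, and jumps realise every $C$-path.

From any state, the probability of ever jumping is at most $\eps'$. So
(R2) holds with tolerance $2\eps'\leq\eps$. Almost surely there are only
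finitely many jumps. A run which starts in $A_a$ stays in the sets $A_b$.
By (R3) for $F$, for each $i$ the probability that this run rejects and no
jump occurs after step $i$ is $0$. This proves (R3).

Finally, let $q\in B_a$. With positive probability the chain follows a
witness by jumps, lands in the state of $F$ supplied by the corresponding
test, and never jumps again. The run then accepts with positive
probability. This proves (R4).
\end{proof}

\section{The decidability theorem}\label{theorem}

\begin{thm}\label{main}
There is an algorithm which takes a Markov decision process ${\bf D}$, a
state $d$, a formula $\varphi$ of propositional $\PITL$ or of $\PCTL^*$,
and a tolerance $\eps>0$. It always terminates with one of the following
answers, and its answer is correct:
\begin{enumerate}
\item $\varphi$ is not satisfiable in ${\bf D}$ at $d$;
\item $\varphi^\eps$ is satisfiable in ${\bf D}$ at $d$. In this case it
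also describes an implementation which shows this.
\end{enumerate}
If $\varphi$ is positivity-free and holds at a state over $d$ in some
implementation of ${\bf D}$, then $\varphi^\eps$ holds at a state over $d$
in a finite implementation. The size of the latter is bounded by a
computable function of ${\bf D}$, $\varphi$ and $\eps$. For $\PCTL^*$ both
this bound and the running time are elementary.
\end{thm}

\begin{proof}
Construct ${\bf R}$ and $L$ by Lemma~\ref{translation}, and $C$ by
Proposition~\ref{elimination} with tolerance $\eps/2$. Decide whether $L$
contains a $C$-path whose first letter is over $d$. This is an emptiness
problem for finite and $\omega$-automata. If there is no such path, then
answer (1) is correct by the first parts of the lemma and the proposition.
If there is one, then answer (2) is correct by their second parts.

Let $\varphi$ be positivity-free and hold at a state $s$ over $d$. Then
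the one-letter word $a_s$ is in $L$. By Proposition~\ref{small} this
letter occurs in a finite $\eps/2$-model of bounded size, and
Lemma~\ref{translation}(2) applies.
\end{proof}

Taking ${\bf D}$ to be the free process gives the result on
satisfiability. It has a consequence for deduction. Call $\varphi$ {\em
robustly valid} if $(\neg\varphi)^\eps$ is unsatisfiable for some
$\eps>0$, that is, if $\varphi$ remains valid when its thresholds are
slightly tightened.

\begin{cor}\label{robust}
The robustly valid formulas of propositional $\PITL$, and those of
$\PCTL^*$, are recursively enumerable.
\end{cor}

\begin{proof}
For all sufficiently large $n$, run the algorithm on $(\neg\varphi)^{1/n}$
with tolerance $1/n$, at each state of the free process. If it gives
answer (1) at all of them, then $\varphi$ is robustly valid. Conversely,
if $(\neg\varphi)^\eps$ is unsatisfiable, then answer (2) is impossible as
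soon as $2/n\leq\eps$.
\end{proof}

So, with countably additive probabilities, validity has no finitary
axiomatisation \cite{ChK25}, while every robust validity has a finite,
mechanically checkable proof.

\section{Probabilistic real-time duration calculus}\label{realtime}

The {\em $\lceil P\rceil$-subset} of real-time $\PDC$ has the syntax of
Section~\ref{prelim}, with atoms $\lceil S\rceil$ in place of
$\int S\geq k$. We interpret it over non-explosive continuous-time Markov
chains, that is, chains with an exponentially distributed sojourn time in
each state. A behaviour is a path together with positive sojourn times
whose sum diverges. Sojourns are closed on the left and open on the right.

Formulas are evaluated at intervals $[t_1,t_2]$ of a behaviour, where
$t_2=\infty$ is allowed. The atom $\lceil S\rceil$ holds if $t_1<t_2$ and
$S$ holds throughout $[t_1,t_2)$. Chop splits the interval at any finite
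time. For finite $t_2$, $p(\varphi)$ is the probability that $\varphi$
holds at $[t_1,\infty]$, given the behaviour up to and including $t_2$.
For $t_2=\infty$ it is the truth value of $\varphi$.

\begin{thm}
Theorem~\ref{main} holds for satisfiability in the $\lceil P\rceil$-subset
of real-time $\PDC$ over continuous-time Markov chains.
\end{thm}

\begin{proof}
Only the languages in Lemma~\ref{translation} have to be changed. Describe
a finite interval $[t_1,t_2]$ by the word $u\bar a$. Here $u$ lists the
letters of the sojourns which meet $[t_1,t_2)$, and $\bar a$ is a marked
copy of the letter at time $t_2$. Describe an infinite interval by the
letters of all the sojourns which meet it. Two descriptions are {\em
equivalent} if they differ only in the lengths of finite blocks of equal
unmarked letters. We define languages which are closed under this
equivalence. Taking the closure effectively preserves regularity and
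$\omega$-regularity.

The language of $\lceil S\rceil$ requires that there is an unmarked letter
and that all unmarked letters satisfy $S$. The language of $(\psi;\psi')$
is the closure of
\[\{uw:u\bar a\in L_\psi,\ w\in L_{\psi'},\ w\mbox{ begins with $a$ or $\bar a$}\}.\]
A chop point gives such a factorisation of an equivalent description.
Conversely, such a factorisation gives a chop point. It is $t_1$ if $u$ is
empty, and $t_2$ if $w=\bar a$. Otherwise it is the corresponding change
of letter if the letters on the two sides differ, and an interior point of
the corresponding block if they are equal. The boolean connectives and the
dual of chop are treated as before.

For $\chi=(p(\psi)\bowtie r)$, let $u\bar a\in L_\chi$ iff $a$ contains the
claim $(\chi,q_\psi\cdot u')$, where $u'$ is $ua$ with each block of equal
letters reduced to one letter. Let $s$ be the state at time $t_2$. The
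remaining sojourn in $s$ is almost surely positive, and the subsequent
states are distributed as in the underlying discrete chain. So the
description of $[t_1,\infty]$ lies in $L_\psi$ with conditional
probability $v_s(q_\psi\cdot u')$. Both inductions from
Lemma~\ref{translation} now go through, with rate $1$ in every state for
part (2).

The descriptions of intervals along $C$-paths form a regular and an
$\omega$-regular set. Hence the proof of Theorem~\ref{main} applies.
\end{proof}

\section*{Concluding remarks}

We end with the limits of the results.

\subsubsection*{Hypotheses which cannot be dropped}

The tolerance cannot be $0$, by \cite{ChK24}. The finite model property
fails in the presence of $p(.)>0$. The $\PCTL$ formula
\[p({\sf G}(\neg P\wedge p({\sf F}P)>0))\geq\tfrac12\]
holds in an infinite chain whose probabilities of moving to $P$ are
positive and have sum at most $1/2$. In a finite chain, almost every path
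from all of whose states $P$ is reachable does reach $P$. So no finite
chain satisfies the formula with any positive threshold.

\subsubsection*{Complexity}

For $\PITL$ no elementary bound is possible, because chop and negation
express the emptiness of star-free expressions \cite{Sto74}. For $\PCTL$
and $\PCTL^*$ our bound is a tower of exponentials of fixed height, and we
do not know the exact complexity.

\subsubsection*{Controllers and real-time models}

In an implementation, nested probabilities are evaluated with the current
memory of the controller known, including the outcomes of its past random
choices. The convexity used in Section~\ref{trees} depends on this. We do
not treat the variant in which only the history of ${\bf D}$ is known. In
real time we treat neither constraints on durations nor non-exponential
sojourn times.

\subsubsection*{Proof systems}

The proofs provided by Corollary~\ref{robust} are computations of the
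algorithm. It remains open whether a natural extension of the
Hilbert-style system of \cite{Gue07} derives all the robust validities.

\end{document}
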